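# Quasi-One-Dimensional Few-Body Systems at Arbitrary Repulsion: A Sharp Criterion for the Contact Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms in an elongated trap are commonly described by a 1D model with contact coupling $g$. Three-body calculations indicate that at strong coupling this model works for bosons and fails for fermions. We determine its asymptotic range of validity for any particle number and for repulsive potentials whose range may be as large as the trap width. As the aspect ratio $\eta$ grows, every energy level converges to its 1D value uniformly in $g$, including at the confinement-induced resonance. The ground state of ideal bosons with an impurity also converges uniformly. For three or more fermions with only interspecies repulsion, the 1D ground state is asymptotically correct if and only if $g/\sqrt\eta\to0$. At strong coupling we derive the XXZ chain that replaces it, with an error bound. At resonance all spin orderings become equally probable, and the three-body fidelity of the 1D model tends to $8/9$.

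## I. Introduction

One-dimensional (1D) quantum gases have served as a testing ground for strong correlations since Girardeau mapped impenetrable bosons to free fermions [1]. A tight waveguide produces an effective contact interaction whose strength diverges at a confinement-induced resonance (CIR) [2], and few-fermion systems have been observed near this point [3,4]. There the contact model reduces to a Heisenberg chain [5,6].

Wallenius, Fedorov, Jensen and Zinner [7] tested the contact model against 3D calculations for two identical particles and an impurity with Gaussian repulsion. They found agreement for $\eta\ge4$ at moderate coupling. At strong coupling the bosonic densities still agreed, while the fermionic ones deviated even at $\eta=50$. This leaves open whether the deviation survives as $\eta\to\infty$, at which coupling it begins, and what happens for more particles.

The closest rigorous result is that of Seiringer and Yin [8]. They derive the contact model from 3D for bosons, and note an extension to other statistics, when the scattering length $a$ is much smaller than the trap width $a_\perp$. Their error is of order $(Na/a_\perp)^{1/8}$. This excludes the CIR, and it exceeds the spin splitting $\sim1/g$ unless $g$ grows very slowly. In strictly 1D, Agerskov, Reuvers and Solovej [9,10] proved expansions of the ground state energy of dilute homogeneous gases in terms of even- and odd-wave scattering lengths. Perturbation theory has shown that an added odd-wave coupling in 1D produces an XXZ chain [11,12]. Other quasi-1D corrections have been studied for inhomogeneous guides [13] and for attractive fermions [14].

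Here we treat the full 3D problem without assuming $a\ll a_\perp$. We prove uniform convergence to the contact model, derive the spin chain from 3D, and show that a repulsive potential cannot avoid an odd-wave coupling of a definite size. Together these results give a necessary and sufficient condition for the validity of the contact model.

Section II defines the system, and Section III treats two particles. The general results are in Section IV and are applied to three particles in Section V. Section VI concludes, and the appendices contain the proofs.

## II. System and Method

### A. System

We consider $N$ particles of equal mass and set $\hbar=m=\omega_z=1$, $\omega_\perp=\eta$ and $\varepsilon=\eta^{-1/2}$. With $\vec r_i=(\varepsilon y_i,z_i)$ and $y_i\in\mathbb R^2$,

$$
H=\sum_{i}\tfrac12\left(-\nabla_i^2+\eta|y_i|^2+z_i^2\right)-N\eta+\sum_{i<j}v_{ij},\qquad v_{ij}=\eta\,w_{ij}\!\left(\frac{\vec r_i-\vec r_j}{\varepsilon}\right).
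$$

Fix $R\ge1$. The potentials belong to the class $\mathcal W$ of bounded radial functions with

$$
w\ge0,\qquad w(x)\le e^{-|x|}\quad\text{for }|x|\ge R .
$$

They may depend on $\eta$, and there is no common bound on their height. Throughout, $c$ and $C$ are positive constants that depend only on $N$ and $R$, unless a test function is also fixed.

The contact model is

$$
H_{\rm 1D}(g)=\sum_i\tfrac12\left(-\partial_{z_i}^2+z_i^2\right)+\sum_{i<j}g_{ij}\,\delta(z_i-z_j),\qquad g_{ij}\in[0,\infty].
$$

The value $g_{ij}=\infty$ means a Dirichlet condition on the wall $z_i=z_j$.

We divide all 3D wave functions by the transverse ground state and take them to be real. The quadratic form of $H$ becomes

$$
q(V,U)=\int\Big[\tfrac12\nabla_zV\cdot\nabla_zU+\tfrac\eta2\nabla_yV\cdot\nabla_yU+\Big(\tfrac12|z|^2+\sum v_{ij}\Big)VU\Big]dz\,d\gamma ,
$$

where $d\gamma=\pi^{-N}e^{-|y|^2}dy$. We write $q(V)=q(V,V)$. A 1D state is then a function independent of $y$. A bar denotes the transverse average, and the transverse gap gives

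$$
\|V-\bar V\|^2\le q(V)/\eta. \tag{1}
$$

### B. Interactions under External Confinement

For one pair, put $s=z_i-z_j=\varepsilon t$ and $y=y_i-y_j$. On the half-space $t>0$ use the measure $d\mu=(2\pi)^{-1}e^{-|y|^2/2}dy\,dt$, and define

$$
Q(\zeta,f)=\int(\nabla\zeta\cdot\nabla f+w\zeta f)\,d\mu,\qquad
\mathcal E(h)=\int\big(|\nabla h|^2+w(t-h)^2\big)d\mu+2\bar h(0).
$$

In the spirit of the variational definitions used in [9,10], set

$$
\alpha_e=\min\mathcal E(h),\qquad \alpha_o=\min_{h(\cdot,0)=0}\mathcal E(h).
$$

The minimizers define functions $f_{e,o}=t-h_{e,o}$. Lemma 1 shows that these are the even and odd zero-energy solutions, and that they approach $t-\alpha_{e,o}$. Hence $a_{e,o}=\varepsilon\alpha_{e,o}$ are the exact scattering lengths in the guide. For $w=0$ we have $a_e=-\infty$, $a_o=0$ and $f_o=t$.

The 1D coupling is $g=-2/a_e$ for $a_e<0$, and we set $g=\infty$ for $a_e\ge0$. The CIR is the point $a_e=0$. The formula of Ref. [2] is the zero-range approximation to this $g$. Odd-wave scattering in a guide was studied in [15].

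## III. 1+1 System

### A. Scattering Solutions

**Lemma 1.** *Let $0\neq w\in\mathcal W$. Then $\alpha_e\le\alpha_o$ and $0<\alpha_o\le C$. For either parity write $f=t-\alpha+\Theta$.*

*(a) $Q(\zeta,f)=0$ for every finite-energy $\zeta$ with bounded support in $t$. In the odd case, $\zeta(y,0)$ is required to be odd in $y$.*

*(b) For all $T\ge0$,*

$$
\int\big(|\nabla\Theta|^2+wf^2\big)d\mu\le C(1+|\alpha|),\qquad \int_{t>T}\big(|\nabla\Theta|^2+\Theta^2\big)d\mu\le C(1+|\alpha|)e^{-T}.
$$

### B. The Odd-Wave Length

The contact model has $a_o=0$. A radial repulsive potential cannot combine this with strong even-wave scattering.

**Lemma 2.** *Every $0\ne w\in\mathcal W$ satisfies $\alpha_o\ge c\min\{1,|\alpha_e|^{-3}\}$.*

Both lemmas are proved in Appendix A. We also show there that Gaussians with a fixed ratio of range to trap width, as used in [7], reach every $g\in(0,\infty]$ within a single class $\mathcal W$.

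## IV. N-Body Systems

### A. Arbitrary Coupling

Fix Bose or Fermi symmetry within each group of identical particles and, if desired, the parity under $z\to-z$. Let $E_n$ and $e_n(g)$ be the ordered eigenvalues of $H$ and $H_{\rm 1D}(g)$ in that sector.

**Theorem 1.** *For every $n$,*

$$
\lim_{\eta\to\infty}\ \sup_{w_{ij}\in\mathcal W}|E_n-e_n(g)|=0 .
$$

*If $\eta\to\infty$ and $g\to g^*$, every sequence of normalized $n$-th eigenfunctions of $H$ has a subsequence converging in $L^2$ to an eigenfunction of $H_{\rm 1D}(g^*)$ with eigenvalue $e_n(g^*)$.*

The proof is in Appendix B. The theorem does not identify the state when the limiting level is degenerate, which is the case for fermions at $g=\infty$.

### B. Strongly Interacting Fermions

Take $N_\uparrow+N_\downarrow=N$ fermions. Unlike spins interact through $w$, with lengths $a_e$ and $a_o$. Like spins interact through $w'$, with odd-wave length $a_o'$. Ref. [7] has $w'=0$.

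A state is determined by its restriction to $\Omega=\{z_1<\dots<z_N\}$. There it takes values in the space $\mathcal S$ of spin orderings, of dimension $d=\binom N{N_\uparrow}$. Let $s_k=z_{k+1}-z_k$, and let

$$
F\propto e^{-|z|^2/2}\prod_{i<j}(z_j-z_i),\qquad \int_\Omega F^2=1,
$$

be the free-fermion ground state, with energy $E_F=N^2/2$. Let $\Pi^s_k$, $\Pi^0_k$ and $\Pi^\parallel_k$ project spins $k,k+1$ on the singlet, the triplet with zero projection, and the parallel states. Define

$$
M=\sum_{k=1}^{N-1}J_kA_k,\qquad A_k=a_e\Pi^s_k+a_o\Pi^0_k+a_o'\Pi^\parallel_k,\qquad J_k=\frac1{\sqrt2}\int_{\partial\Omega\cap\{s_k=0\}}\Big(\frac F{s_k}\Big)^2d\sigma .
$$

Here $d\sigma$ is the surface measure. The chain $M$ has the form found in the 1D perturbation theory of [11]. The next theorem derives it from the 3D Hamiltonian.

**Theorem 2.** *Let $w,w'\in\mathcal W$ and $\eta\ge2$, and suppose that $L=|a_e|+3\varepsilon\ln\eta\le c$. Then $E_{d+1}\ge E_F+\frac12$. There is an isometry $O$ from $\mathcal S$ onto the span of the lowest $d$ eigenfunctions of $H$ such that*

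$$
\|O^*HO-E_F-M\|\le CL^2,\qquad \|O\chi-F\chi\|\le CL|\chi|\quad(\chi\in\mathcal S).
$$

The proof is in Appendix C. In particular, the lowest $d$ levels are those of $E_F+M$ up to $CL^2$. At the CIR this error is $O(\eta^{-1}\ln^2\eta)$.

### C. Validity of the Contact Model

Now let $w'=0$ and $a_e\le0$, so that $0<g\le\infty$. Put

$$
D=a_o-a_e,\qquad \xi=a_o/D\in(0,1].
$$

Then $M=DM_\xi$ with

$$
M_\xi=\sum_kJ_k\left[\xi\,\Pi^0_k-(1-\xi)\,\Pi^s_k\right].
$$

This chain has a unique normalized ground state $\chi_\xi$, up to sign. The vector $\chi_0$ is the Heisenberg ground state.

Let $\Psi$ and $\psi_g$ be the normalized ground states of $H$ and $H_{\rm 1D}(g)$. At $g=\infty$, $\psi_g$ means the limit from finite $g$.

**Theorem 3.** *Let $\eta\to\infty$. The following hold uniformly over all nonzero $w\in\mathcal W$ with $a_e\le0$.*

*(i) For any number of mutually noninteracting bosons and one impurity, $|\langle\Psi,\psi_g\rangle|\to1$.*

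*(ii) For fermions with $N\ge3$ and $N_\uparrow,N_\downarrow\ge1$,*

$$
|\langle\Psi,\psi_g\rangle|-|\chi_\xi\cdot\chi_0|\to0,\qquad c\min\Big\{1,\frac{g^4}{\eta^2}\Big\}\le\xi\le C\frac g{\sqrt\eta}.
$$

*Moreover, $|\langle\Psi,\psi_g\rangle|\to1$ if and only if $g/\sqrt\eta\to0$.*

*(iii) For fermions at the CIR, the probability of each spin ordering tends to $1/d$.*

The proof is in Appendix D. Part (iii) is independent of the shape of the potential. It shows that the alternating spin densities of the contact model disappear at resonance, however tight the guide.

The failure in (ii) requires a spin-dependent interaction. If $w'=w$, then $M=a_o\sum J_k-D\sum J_k\Pi^s_k$. The Heisenberg chain is restored, with $g$ replaced by $2/(a_o-a_e)$ and a common energy shift.

## V. 2+1 System

### A. Energies

For two majority fermions and one impurity, reflection symmetry gives $J_1=J_2=J$. In the basis $\downarrow\uparrow\uparrow$, $\uparrow\downarrow\uparrow$, $\uparrow\uparrow\downarrow$, and with $x=\xi-\frac12$,

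$$
M_\xi=J\begin{pmatrix}x&\frac12&0\\ \frac12&2x&\frac12\\0&\frac12&x\end{pmatrix}.
$$

The three lowest levels are therefore

$$
E=\tfrac92+JD\left\{x,\ \tfrac12\big(3x\pm\sqrt{x^2+2}\big)\right\}+O(L^2).
$$

At $\xi=0$ the shifts are $-3J/g$, $-J/g$ and $0$, as in the contact model. At the CIR they are $0$, $\frac12Ja_o$ and $\frac32Ja_o$, where $c\eta^{-1/2}\le a_o\le C\eta^{-1/2}$ by Lemmas 1 and 2. The threefold degeneracy of the contact model is thus lifted at exactly the order $\eta^{-1/2}$.

### B. Axial Density

In the state $\chi_\xi$ the impurity occupies the middle position with probability

$$
p(\xi)=\frac12\left[1+\frac{1-2\xi}{\sqrt{(1-2\xi)^2+8}}\right].
$$

Let $\rho_k$ be the density of the $k$-th particle from the left in $F^2$. As $\eta$ and $g$ tend to infinity, the impurity density differs from $p\rho_2+\frac12(1-p)(\rho_1+\rho_3)$ by $o(1)$ in $L^1$.

The probability $p$ falls from the contact value $2/3$ to $1/3$ at the CIR. The corresponding vectors are $(1,-2,1)/\sqrt6$ and $(1,-1,1)/\sqrt3$, so at resonance

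$$
|\langle\Psi,\psi_\infty\rangle|^2\to\tfrac89 .
$$

A smaller $p$ moves majority density toward the trap center, which is the direction of the deviation reported in [7]. This comparison is qualitative, since our constants are not explicit.

By (1), the weight of transverse excitations is $O(1/\eta)$ for both statistics. The fermions differ because their nearly degenerate spin multiplet responds to an odd-wave term as large as its own splitting. The bosonic ground state is protected by a gap in its parity sector.

## VI. Conclusion and Outlook

### A. Conclusion

For repulsive potentials, the contact model gives every level correctly as $\eta\to\infty$, uniformly in the coupling. It also gives the ground state of ideal bosons with an impurity. For fermions with only interspecies repulsion, it gives the ground state exactly when $g\ll\sqrt\eta$. Beyond that scale the ground state is that of the chain $M$, and raising the aspect ratio at fixed $g/\sqrt\eta$ does not remove the discrepancy.

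### B. Outlook

Theorem 1 has no rate, whereas Ref. [8] provides one in its narrower regime. Our estimates are also not uniform in $N$. Finally, positivity of the potential is essential. Feshbach resonances involve attractive wells, to which Lemma 2 does not apply, so Theorem 3 is not a prediction for the experiments [3,4]. It does show that a purely repulsive model potential is an unreliable substitute for such an interaction near the CIR.

## Appendix A: Two-Body Estimates

### 1. Proof of Lemma 1

For $w\ne0$, the Poincaré inequality shows that $Q(h,h)^{1/2}$ controls the local $H^1$ norm of $h$, and hence $\bar h(0)$. So $\mathcal E$ is coercive and strictly convex. Both minimizers exist and are unique, and therefore invariant under rotations of $y$.

Clearly $\alpha_e\le\alpha_o$ and $\alpha_o>0$. The trial function $\min(t,R)$ gives $\alpha_o\le R+2$.

The Euler–Lagrange equation is

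$$
\int(\nabla h\cdot\nabla\zeta-wf\zeta)\,d\mu+\bar\zeta(0)=0, \tag{A1}
$$

with $\zeta(\cdot,0)=0$ in the odd case. Since $\int\partial_t\zeta\,d\mu=-\bar\zeta(0)$ for bounded support, this gives (a). The part of $\zeta$ that is odd in $y$ contributes nothing, by symmetry.

Taking $\zeta=\min(t,T)$ in (A1) gives

$$
\bar h'(T)=\int_{t>T}wf\,d\mu,\qquad \bar h(\infty)=\bar h(0)+\int wft\,d\mu .
$$

Taking $\zeta=h$ gives $\mathcal E(h)=\bar h(0)+\int wft\,d\mu$. Hence $\bar h(\infty)=\alpha$, and $\Theta=\alpha-h$ has a mean that tends to zero.

Put $K=\int(|\nabla h|^2+wf^2)d\mu$. By Cauchy–Schwarz, $|\bar h'(t)|\le K^{1/2}e^{-t/2}$ for $t\ge R$. Also $\int_0^R\bar h'^2\,dt\le K$. Thus $|\bar\Theta(t)|\le CK^{1/2}e^{-t/2}$ for all $t\ge0$. It follows that

$$
K=\alpha-2\bar h(0)\le-\alpha+CK^{1/2},
$$

so $K\le C(1+|\alpha|)$. This proves the first bound in (b), and the second for $\bar\Theta$.

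For $\Theta^\perp=\Theta-\bar\Theta$ we use an Agmon-type argument. The Gaussian Poincaré inequality gives $\|\Theta^\perp\|\le\|\nabla_y\Theta^\perp\|\le K^{1/2}$. Let $\phi(t)$ be $\min(e^{t/2},n)$ times a cutoff that rises from $0$ to $1$ on $[R,R+1]$. Then $\phi^2w\le1$. Testing (A1) with $\phi^2\Theta^\perp$ gives

$$
\|\nabla(\phi\Theta^\perp)\|^2\le\|\phi'\Theta^\perp\|^2+K^{1/2}\|\phi\Theta^\perp\|\le\tfrac34\|\phi\Theta^\perp\|^2+CK .
$$

The left side is at least $\|\phi\Theta^\perp\|^2$, so both quantities are at most $CK$. Letting $n\to\infty$ completes (b). ∎

### 2. Proof of Lemma 2

Put $\beta=\alpha_o^{1/3}$. We may assume that $\beta$ is small, in particular $\beta\le\frac12$. We turn the odd minimizer into a trial function for the even problem.

Extend $h_o$ oddly in $t$. Write its component along $\cos\theta=t/r$, where $r=|x|$, as $r(1-\phi(r))\cos\theta$. On the ball $r\le R+1$, $d\mu$ is comparable to Lebesgue measure. Since $w$ is radial, the spherical harmonics decouple for that measure, and

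$$
\int_0^{R+1}\Big[\big((r(1-\phi))'\big)^2+2(1-\phi)^2+wr^2\phi^2\Big]r^2dr\le C\beta^3 .
$$

Using $r\phi'=(1-\phi)-(r(1-\phi))'$, we obtain

$$
\int_0^{R+1}\big[(\phi'^2+w\phi^2)r^4+(1-\phi)^2r^2\big]dr\le C\beta^3. \tag{A2}
$$

Next we bound the tail of $w$. On a sphere the weight $e^{-|y|^2/2}$ increases with $t^2$, so the weighted mean of $t^2$ is at least $r^2/3$. Also $h_o^2\le t\int_0^\infty(\partial_th_o)^2dt$. Therefore

$$
\int_{r>R}w\,d\mu\le3\int_{r>R}wt^2d\mu\le6\int wf_o^2\,d\mu+6\int e^{-t}h_o^2\,d\mu\le12\beta^3. \tag{A3}
$$

Define a radial function by

$$
\zeta=\begin{cases}0,&r\le\beta,\\ \phi\,(r-\beta)/\beta,&\beta\le r\le2\beta,\\ \phi,&2\beta\le r\le R,\\ \phi+(1-\phi)(r-R),&R\le r\le R+1,\\1,&r\ge R+1.\end{cases}
$$

For $r\ge\beta$ we have $r^2\le r^4/\beta^2$. Moreover, (A2) gives $\beta^{-2}\int_\beta^{2\beta}\phi^2r^2dr\le C\beta$. Together with (A2) and (A3), these bounds yield $Q(\zeta,\zeta)\le C\beta$.

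Now insert $h=\min(t,R+1)-\lambda\zeta$ into $\mathcal E$. The terms containing $\bar\zeta(0)$ cancel, and

$$
\alpha_e\le R+2-2\lambda+2\lambda^2Q(\zeta,\zeta).
$$

Optimizing over $\lambda$ gives $\alpha_e\le R+2-c/\beta$. For small $\beta$ this implies $|\alpha_e|\ge c/(2\beta)$, which is the claim. ∎

### 3. Gaussian Potentials

Let $w=Se^{-|x|^2/r_0^2}$ with $r_0$ fixed. As a minimum of affine functions of $S$, $\alpha_e$ is concave and hence continuous for $S>0$. Constant trial functions show that $\alpha_e\to-\infty$ as $S\to0$.

Suppose that $\alpha_e\le0$ for all $S$. Coercivity at $S=1$ then bounds $\|\nabla h_e\|$ uniformly and forces $h_e\to t$ locally as $S\to\infty$. This is impossible, because $\nabla t\notin L^2(d\mu)$. So $\alpha_e$ vanishes at some finite $S_*$. All Gaussians with $S\le S_*$ lie in one class $\mathcal W$.

## Appendix B: Proof of Theorem 1

We use the method of oscillating test functions, familiar from homogenization [16]. Consider a sequence with $\eta\to\infty$ and $g_{ij}\to g^*_{ij}\in[0,\infty]$. Let $q_*$ be the form of $H_{\rm 1D}(g^*)$. Put $T=\varepsilon^{-1/2}$ and $\delta=\varepsilon T\to0$.

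### 1. Compactness

Let $q(V)$ be bounded. Then $\bar V$ is bounded in $H^1$, and $|z|\bar V$ is bounded in $L^2$. By (1), a subsequence satisfies $V\to\psi$ in $L^2$ and $\bar V\rightharpoonup\psi$ in $H^1$. The traces of $\bar V$ on $z_i-z_j=\pm\delta$ then converge in $L^2$ to the trace of $\psi$ on the wall.

### 2. Pair Factors

For one pair, let

$$
b(\zeta,f)=\int\big(\partial_s\zeta\,\partial_sf+\eta\nabla_y\zeta\cdot\nabla_yf+v\zeta f\big)ds\,d\gamma,\qquad s\in\mathbb R .
$$

Extend $f_e$ and $\Theta_e$ evenly in $t$. Let $\kappa$ be a cutoff equal to $1$ for $|t|\le T-1$ and to $0$ for $|t|\ge T$. Define

$$
m=\frac{f_e-(|t|-T)_+-(1-\kappa)\Theta_e}{T-\alpha_e},
$$

with $m=1$ if $w=0$. Then $m=1$ for $|s|\ge\delta$.

Since $\alpha_e\le C$, we have $T+|\alpha_e|\le3(T-\alpha_e)$ for large $\eta$. Lemma 1(b) therefore gives

$$
b(m,m)\le\frac C{\delta-a_e}+o(1). \tag{B1}
$$

For $\zeta$ with bounded support in $s$, Lemma 1(a) gives $b(\zeta,f_e)=0$. The kinetic term of $(|t|-T)_+$ integrates to boundary values. All remaining terms are exponentially small in $T$. Hence

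$$
b(\zeta,m)=\frac{\bar\zeta(\delta)+\bar\zeta(-\delta)}{\delta-a_e}+o(1)\,b(\zeta,\zeta)^{1/2}. \tag{B2}
$$

If $g^*_{ij}=\infty$, then $\delta-a_e\to0$. Cauchy–Schwarz, (B1) and (B2) then give $|\bar\zeta(\delta)+\bar\zeta(-\delta)|^2\le o(1)\,b(\zeta,\zeta)$. Apply this to $V$ times a fixed cutoff and integrate over the other coordinates. It follows that $\psi$ vanishes on that wall, so $\psi$ lies in the domain of $q_*$.

If $g^*_{ij}<\infty$, then $2/(\delta-a_e)\to g^*_{ij}$ and $b(m,m)$ is bounded. In that case $\|m-1\|\le C\delta\|\partial_sm\|\to0$.

### 3. Convergence

Let $\mathcal D$ consist of the functions $\varphi\in C_c^\infty(\mathbb R^N)$ whose support avoids the walls with $g^*_{ij}=\infty$ and all intersections of two walls. These intersections have codimension two and thus zero $H^1$ capacity. Therefore $\mathcal D$ is a form core for $q_*$.

For $\varphi\in\mathcal D$ put $U_\varphi=\varphi\prod m_{ij}$, with the product over pairs with $g^*_{ij}<\infty$. For large $\eta$, the slabs $|z_i-z_j|\le\delta$ are disjoint on the support of $\varphi$. Each $v_{ij}$ is exponentially small outside its own slab. So $U_\varphi\to\varphi$ with bounded energy, and the product rule gives

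$$
q(V,U_\varphi)=\frac12\int\Big(\prod m_{ij}\Big)\big(\nabla_zV\cdot\nabla\varphi+|z|^2V\varphi\big)+\sum\int b(\varphi V,m_{ij})-\sum\int V\,\partial_s\varphi\,\partial_sm_{ij}+o(1).
$$

In the middle term the integral runs over the remaining coordinates.

The last sum tends to zero, because the $L^2$ norm of $V$ on a slab is $O(\delta^{1/2})$. By (B2), the middle sum tends to the contact terms of $q_*$. Thus

$$
q(V,U_\varphi)\to q_*(\psi,\varphi). \tag{B3}
$$

Taking $V=U_\varphi$ gives $q(U_\varphi)\to q_*(\varphi)$. For general $V$, combine $q(V)\ge2q(V,U_\varphi)-q(U_\varphi)$ with (B3) and the density of $\mathcal D$. This gives $\liminf q(V)\ge q_*(\psi)$.

The construction respects the symmetry sector. Compactness and the min–max principle now give $E_n\to e_n(g^*)$. By (B3), limits of eigenfunctions are eigenfunctions.

The same argument with $U_\varphi=\varphi$ applies to $H_{\rm 1D}(g)$ as $g\to g^*$. In particular, $e_n$ is continuous on the compact set of all couplings. Any sequence violating uniformity would have a subsequence with convergent $g$, which is a contradiction. ∎

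## Appendix C: Proof of Theorem 2

At $g=\infty$, the lowest level of $H_{\rm 1D}$ is $E_F$, with multiplicity $d$, and the next is $E_F+1$. Small $L$ forces both $\eta$ and $g$ to be large. Theorem 1 and the continuity of $e_n$ therefore give $E_{d+1}\ge E_F+\frac12$.

We work on $\Omega$. A finite-energy spinor on $\Omega$ extends antisymmetrically exactly when it satisfies the following *wall condition*. On each face $s_k=0$, its singlet part is even under $y_k\leftrightarrow y_{k+1}$ and its triplet part is odd.

### 1. Trial States

Patching with scattering solutions and spin projections follows the 1D construction in [10]. Here we also correct the state away from the walls, which lets us control the whole multiplet to order $L^2$.

Let $G_k=F/s_k$ and $G_{kl}=F/(s_ks_l)$ for $k\ne l$. These functions, $F$, and their first two derivatives are bounded by $Ce^{-|z|^2/4}$. We leave this integrable factor implicit in pointwise bounds. For a unit vector $\chi\in\mathcal S$, define

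$$
u=F\chi-\sum_lG_lA_l\chi,\qquad W_k=G_k\chi-\sum_{l\ne k}G_{kl}A_l\chi,
$$

$$
\Phi_k=\varepsilon\big(f_e\Pi^s_k+f_o\Pi^0_k+f_o'\Pi^\parallel_k\big)=s_k-A_k+\varepsilon\Theta_k .
$$

The scattering solutions are evaluated at $(y_{k+1}-y_k,\,s_k/\varepsilon)$, and $f_o'$ is the odd solution for $w'$. We have $\|A_k\|\le CL$ and the identity

$$
\Phi_kW_k-u=\varepsilon\Theta_kW_k+\sum_{l\ne k}G_{kl}A_kA_l\chi. \tag{C1}
$$

Write $|\mathrm DV|^2=|\nabla_zV|^2+\eta|\nabla_yV|^2$. Lemma 1(b) and $e^{-L/\varepsilon}\le\eta^{-3}$ give

$$
\int_0^{4L}\!\!\int\big(|\mathrm D\Phi_k|^2+(v_{k,k+1}+L^{-2})|\Phi_k|^2\big)d\gamma\,ds_k\le CL, \tag{C2}
$$

$$
\int_L^\infty\!\!\int\big(|\mathrm D(\varepsilon\Theta_k)|^2+L^{-2}|\varepsilon\Theta_k|^2\big)d\gamma\,ds_k\le CL^7. \tag{C3}
$$

In (C2) the potential is taken in the spin channel concerned. We also have $v_{ij}\le L^4$ whenever $|z_i-z_j|\ge L$.

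Let $\kappa_k=\kappa(s_k)$ be a cutoff equal to $1$ for $s_k\le L$ and to $0$ for $s_k\ge2L$, with $|\kappa'|\le C/L$. Put

$$
p_0=\prod_l(1-\kappa_l),\qquad p_k=\kappa_k\prod_{l\ne k}(1-\kappa_l),\qquad U_\chi=p_0u+\sum_kp_k\Phi_kW_k .
$$

On the face $s_k=0$, $U_\chi=\varepsilon p_kf_e\Pi^s_kW_k$. This satisfies the wall condition.

For $B\subset\Omega$, define

$$
\|V\|_B^2=\int_B\Big(|\mathrm DV|^2+\big(|z|^2+\textstyle\sum v_{ij}+L^{-2}\big)|V|^2\Big)dz\,d\gamma .
$$

Let $\Lambda$ be the set where at least one gap $s_k$ is at most $4L$. Let $\Lambda_*$ be the set where at least two are.

On $\Lambda$ we have $u=O(L)$ and $\nabla u=O(1)$. On $\Lambda_*$ we have $u=O(L^2)$ and $\nabla u=O(L)$. On $\Lambda_*\cap\operatorname{supp}p_k$ we also have $W_k=O(L)$. With (C2), these bounds give

$$
\|U_\chi\|_\Lambda\le CL^{1/2},\qquad\|U_\chi\|_{\Lambda_*}\le CL^2,\qquad\|U_\chi-F\chi\|\le CL. \tag{C4}
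$$

For any $V$ in the form domain, the trace inequality gives $\int_\Lambda|V|^2\le CLq(V)$. Hence

$$
\|V\|_\Lambda\le CL^{-1/2}q(V)^{1/2}. \tag{C5}
$$

### 2. The Residual

Let $H_0=H_{\rm 1D}(0)$, acting as a differential operator in $\Omega$. Define

$$
r_\chi(V)=q(V,U_\chi)-E_F\langle V,U_\chi\rangle,\qquad Y_\chi=(H_0-E_F)u=-\sum_l(H_0-E_F)G_lA_l\chi .
$$

Then $Y_\chi=O(L)$. We claim that

$$
|r_\chi(V)-\langle V,Y_\chi\rangle|\le CL^{3/2}\|V\|_\Lambda+CL^4\|V\|. \tag{C6}
$$

Let $\tilde p_0$ and $\tilde p_k$ be the cutoffs above with $L$ doubled, and let $\tilde p_*=1-\tilde p_0-\sum_k\tilde p_k$. Split $V$ into the pieces $V_a=\tilde p_aV$. Each piece satisfies the wall condition and $\|V_a\|_\Lambda\le C\|V\|_\Lambda$.

*No small gap.* On the support of $V_0$ we have $U_\chi=u$, and all potentials are at most $L^4$. Integration by parts gives $r_\chi(V_0)=\langle V_0,Y_\chi\rangle+O(L^4)\|V\|$. In addition, $|\langle V-V_0,Y_\chi\rangle|\le CL^{5/2}\|V\|_\Lambda$.

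*Two or more small gaps.* The piece $V_*$ is supported in $\Lambda_*$. By (C4), $|r_\chi(V_*)|\le CL^2\|V\|_\Lambda$.

*One small gap.* On the support of $V_k$,

$$
U_\chi=\Phi_kW_k-(1-\kappa_k)(\Phi_kW_k-u).
$$

By (C1) and (C3), the second term has local norm at most $CL^{3/2}$. It therefore contributes at most $CL^{3/2}\|V\|_\Lambda$.

For the first term, let $\partial_s=\frac12(\partial_{z_{k+1}}-\partial_{z_k})$. For each of the three channels of $\Phi_k$, with projection $\Pi$ and solution $f$, set $\zeta=W_k\cdot\Pi V_k$. After the product rule, the terms in which derivatives or $v_{k,k+1}$ act on $\Phi_k$ combine, in each channel, to a multiple of $Q(\zeta,f)$, apart from one cross term listed below.

Each $Q(\zeta,f)$ vanishes by Lemma 1(a). Indeed, $V_k$ vanishes near the other faces, and the wall condition makes $\zeta(y,0)$ odd in the triplet channels. What remains is

$$
\int\Big[\tfrac12\nabla_zV_k\cdot\Phi_k\nabla_zW_k-V_k\cdot(\partial_s\Phi_k)\partial_sW_k+V_k\cdot\big(\tfrac12|z|^2-E_F+O(L^4)\big)\Phi_kW_k\Big].
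$$

By (C2), $\Phi_k$ and $\partial_s\Phi_k$ have $L^2$ norms $O(L^{3/2})$ and $O(L^{1/2})$ on the layer. Also $\|V_k\|\le CL\|V\|_\Lambda$. Each term is thus at most $CL^{3/2}\|V\|_\Lambda$, which proves (C6).

### 3. The Effective Hamiltonian

On $\partial\Omega$, $F$ vanishes, and $G_l$ vanishes except on the face $s_l=0$. On that face the outward normal derivative of $F$ is $-\sqrt2\,G_l$. Green's formula gives $\int_\Omega F(H_0-E_F)G_l=-J_l$, and so $\langle F\chi',Y_\chi\rangle=\chi'\cdot M\chi$.

Inserting (C4) and (C5) into (C6) yields, for unit vectors $\chi$ and $\chi'$,

$$
|r_\chi(V)|\le CL\,q(V)^{1/2},\qquad r_\chi(U_{\chi'})=\chi'\cdot M\chi+O(L^2). \tag{C7}
$$

Let $P$ project on the lowest $d$ eigenfunctions of $H$, and put $V=(1-P)U_\chi$. The gap gives

$$
r_\chi(V)=q(V)-E_F\|V\|^2\ge c\,q(V).
$$

By (C7), $q(V)^{1/2}\le CL$. The linear map $I\chi=PU_\chi$ therefore satisfies $\|I\chi-F\chi\|\le CL$ and $I^*I=1+O(L)$. Furthermore,

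$$
\langle I\chi',(H-E_F)I\chi\rangle=r_\chi(U_{\chi'})-r_\chi\big((1-P)U_{\chi'}\big)=\chi'\cdot M\chi+O(L^2).
$$

Since $\|M\|\le CL$, the isometry $O=I(I^*I)^{-1/2}$ has the stated properties. It maps onto the range of $P$ because the dimensions agree. ∎

## Appendix D: Proof of Theorem 3

By compactness, it suffices to consider sequences along which $g$ converges in $[0,\infty]$.

### 1. Bosons

For finite $\eta$ and $g$, the ground states of $H$ and $H_{\rm 1D}(g)$ are unique and positive, hence even. By Theorem 1, it suffices to show that the even ground state of $H_{\rm 1D}(\infty)$ is unique. That the impurity then sits at an edge was found in [17]. We give a proof for any number $n=N-1$ of bosons.

Let $z_0$ be the impurity coordinate, and let

$$
\Gamma_k=\{z_1,\dots,z_k<z_0<z_{k+1},\dots,z_n\}.
$$

The bosonic problem at $g=\infty$ splits into Dirichlet problems on these cones. Each has a unique ground state, with energy $\epsilon_k=\epsilon_{n-k}$.

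For $n\ge2$, exchanging $z_0$ and $z_1$ maps $\Gamma_1$ onto $\{z_0<z_1<z_2,\dots,z_n\}$. This is a subcone of $\Gamma_0$ whose complement in $\Gamma_0$ has interior points. Hence $\epsilon_1>\epsilon_0$.

Next, let the coordinates perform independent stationary Ornstein–Uhlenbeck motions. Let $Z_k(\tau)$ be the probability of staying in $\Gamma_k$ up to time $\tau$. The Feynman–Kac formula gives

$$
\epsilon_k=\frac N2-\lim_{\tau\to\infty}\tau^{-1}\ln Z_k(\tau).
$$

Conditioning on the impurity path gives $Z_k=\mathbb E[\pi_-^k\pi_+^{n-k}]$, where $\pi_\mp$ are the probabilities that one boson stays to its left or right. By Cauchy–Schwarz, $Z_k^2\le Z_{k-1}Z_{k+1}$, so $\epsilon_k$ is concave in $k$.

Thus $\epsilon_k\ge\epsilon_1>\epsilon_0$ for $0<k<n$. The ground space is spanned by the states with $k=0$ and $k=n$, and it contains exactly one even state. This proves (i).

### 2. Fermions

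We have $\xi=\alpha_o/(\alpha_o+|\alpha_e|)$ and $|\alpha_e|=2\sqrt\eta/g$. The bounds on $\xi$ follow from $\alpha_o\le C$ and Lemma 2. Lemma 2 also gives $D\ge\max\{|a_e|,c\varepsilon\}$.

Let $B_k$ project on unlike neighbors $k,k+1$. Let $X_k$ exchange unlike neighbors and annihilate like ones. Then

$$
M_\xi=\sum_kJ_k\big[\tfrac12X_k+(\xi-\tfrac12)B_k\big].
$$

Multiply each ordering by the Marshall sign $(-1)^\Sigma$, where $\Sigma$ is the sum of the positions of the down spins. The off-diagonal elements become nonpositive, and the matrix is irreducible. By the Perron–Frobenius theorem, $\chi_\xi$ is unique and has no zero component. It is therefore continuous in $\xi$, with a gap of at least $c$ on $[0,1]$.

*Case 1: $g$ has a finite limit.* Then $\xi\to0$. The limiting contact model has a unique ground state by the Lieb–Mattis argument [18], since ordering each species gives a Dirichlet problem on a connected domain. By Appendix B, both $\Psi$ and $\psi_g$ converge to this state, up to sign.

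*Case 2: $g\to\infty$.* Theorem 2 and the gap $cD$ of $M$ give, up to sign,

$$
\|\Psi-F\chi_\xi\|\le C(L+L^2/D)\le C\big(|a_e|+\varepsilon\ln^2\eta\big)\to0 .
$$

For the contact model, $\psi_g\to F\chi_0$ as $g\to\infty$ [5,6].

In both cases, $|\langle\Psi,\psi_g\rangle|-|\chi_\xi\cdot\chi_0|\to0$.

Suppose that $\chi_\xi=\pm\chi_0$ for some $\xi>0$. This vector would be an eigenvector of the diagonal operator $\sum J_kB_k$. Since none of its components vanishes, that operator would be constant. But it equals $J_{N_\uparrow}$ on $\uparrow\cdots\uparrow\downarrow\cdots\downarrow$. For $N\ge3$, it is strictly larger once the two spins at the domain wall are exchanged.

Hence $|\chi_\xi\cdot\chi_0|<1$ for every $\xi\in(0,1]$. By continuity, the overlap tends to $1$ exactly when $\xi\to0$. By the bounds on $\xi$, this is equivalent to $g/\sqrt\eta\to0$, which proves (ii).

At the CIR, $\xi=1$ and $M_1=\sum J_k\Pi^0_k\ge0$. The vector with components $(-1)^\Sigma/\sqrt d$ changes sign under every exchange of unlike neighbors, so $M_1$ annihilates it. It is therefore $\chi_1$, which proves (iii). ∎
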